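\documentclass[aps,prc,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Naturalness Bounds on Magnetic Moments of Majorana Neutrinos from Yukawa Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flavor-antisymmetric couplings that give Majorana neutrinos a transition
magnetic moment also give them a mass, through a Higgs--lepton loop that needs
no gauge coupling. We derive a sum rule for this mass and evaluate it for every
irreducible one-loop diagram of heavy scalars and fermions, in arbitrary
electroweak representations. For new particles of common mass $\Lambda$ and
charge at most $Q$, naturalness requires
$|\mu_{\tau e}|,|\mu_{\tau\mu}|\le 7\times10^{-12}\mu_B\,Q\,
(m_\nu/{\rm eV})({\rm TeV}/\Lambda)^2$, with a limit 283 times larger for
$\mu_{\mu e}$. For $Q=1$ this is over 500 times stronger than the general bound
in use since 2006. We also prove bounds for unequal masses and for Zee and
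leptoquark loops, and identify theories that escape the improvement.
\end{abstract}

\maketitle

Standard Model (SM) loops give a massive neutrino a magnetic moment of at most
about $3\times10^{-19}(m_\nu/{\rm eV})\mu_B$~\cite{SM}. Searches are sensitive
to far larger values: XENONnT finds $\mu_\nu<6.4\times10^{-12}\mu_B$~\cite{XENON},
and red giants give $\mu_\nu<1.2\times10^{-12}\mu_B$~\cite{TRGB}. A moment of
this size normally induces too large a mass. For Majorana neutrinos a flavor
symmetry can prevent this, because the moment is antisymmetric in flavor and the
mass is symmetric~\cite{Voloshin,BM}. The charged lepton masses $m_\alpha$ break
any such symmetry, so a naturalness bound remains.

Davidson, Gorbahn and Santamaria~\cite{DGS} obtained such bounds from operator
mixing. Bell {\it et al.}~\cite{Bell} added an estimate of the two-loop matching
onto the five-dimensional (5D) mass operator at the new physics scale $\Lambda$.
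Their most general result is
\begin{equation}
|\mu_{\alpha\beta}|\lesssim4\times10^{-9}\mu_B\,{\cal N},\quad
{\cal N}=\frac{\bar m}{1\,{\rm eV}}
\Big(\frac{1\,{\rm TeV}}{\Lambda}\Big)^{2}R_{\alpha\beta},
\label{old}
\end{equation}
where $\bar m$ is the allowed size of $[m_\nu]_{\alpha\beta}$ and
$R_{\alpha\beta}=m_\tau^2/|m_\alpha^2-m_\beta^2|$. Later studies still use this
bound~\cite{LRW,BJL}. The one-loop mixing of the seven-dimensional operators is
now fully known~\cite{Zhang}, but it does not determine the matching term.

The estimate behind Eq.~(\ref{old}) closes the gauge boson line of the dipole
operator, at the cost of a factor $g'^2/16\pi^2$. We show that in a broad class
of theories the leading mass does not carry this factor. Masses suppressed only
by $m_\alpha^2/M_W^2$ and loop factors have been estimated in particular
models~\cite{BFZ,BJL}, so the possibility is not new. Our contribution is a
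general sum rule, its evaluation, and the resulting inequalities.

We use the normalization of Ref.~\cite{Bell},
\begin{eqnarray}
{\cal L}&\supset&-y_\alpha\bar e_{R\alpha}H^\dagger L_\alpha
-\tfrac12[m_\nu]_{\alpha\beta}\overline{\nu^c_\alpha}\nu_\beta\nonumber\\
&&+\tfrac12\mu_{\alpha\beta}\overline{\nu^c_\alpha}\sigma^{\mu\nu}\nu_\beta
F_{\mu\nu}+{\rm h.c.},
\end{eqnarray}
with $y_\alpha=\sqrt2m_\alpha/v$ and $v=246$ GeV. The lightest new particle in
the loop has mass $\Lambda$, and we work to leading order in $v^2/\Lambda^2$ and
in the gauge couplings. As usual, naturalness excludes cancellations between
different products of couplings. We therefore treat one diagram at a time,
summed over its flavor partners, and require $|\delta m_{\alpha\beta}|\le\bar m$.
For several diagrams the same bounds hold if their $|\delta m_{\alpha\beta}|$
sum to at most $\bar m$.

\begin{itemize}\item{\bf 5D mass term -- Yukawa exchange}\end{itemize}

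Consider the Euclidean $L_\alpha L_\beta HH'$ vertex generated by the new
physics, where $H$ and $H'$ label two legs of the SM doublet. Let $L_\alpha$ and
$H$ carry momenta $\pm k$ and the other legs none. Isospin allows two structures,
\begin{equation}
P=(L_\alpha\epsilon H)(L_\beta\epsilon H'),\quad
P'=(L_\alpha\epsilon H')(L_\beta\epsilon H).
\end{equation}
Write the vertex as
$(2/v^2)[{\cal A}_{\alpha\beta}(k^2)P+{\cal A}'_{\alpha\beta}(k^2)P']$. Then
${\cal A}(0)={\cal A}'(0)$ is the symmetric mass matrix at order $y_\alpha^0$.

Now join the legs $L_\alpha$ and $H$ by an $e_{R\alpha}$ line, using two Yukawa
vertices. The three propagators give
$(i\gamma\!\cdot\!k)^{-2}k^{-2}=-k^{-4}$. The vertices interchange the isospin
indices of $L_\alpha$ and $H$. This sends $P\to-P$, and $P'\to0$ because
$H\epsilon H=0$. Hence
\begin{equation}
\delta m_{\alpha\beta}=\frac{1}{16\pi^2}\int\frac{dk^2}{k^2}
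\left[y_\alpha^2{\cal A}_{\alpha\beta}+y_\beta^2{\cal A}_{\beta\alpha}\right].
\label{exch}
\end{equation}
As a check, constant ${\cal A}$ gives $-2y_\alpha^2$ per leg in
$16\pi^2\,d\ln m_\nu/d\ln\mu_R$. Adding $+\frac12y_\alpha^2$ from field
renormalization reproduces the known $-\frac32y_\alpha^2$~\cite{Antusch}.

The antisymmetric part
${\cal A}^-_{\alpha\beta}=\frac12({\cal A}_{\alpha\beta}-{\cal A}_{\beta\alpha})$
vanishes at $k=0$, but need not vanish off shell. It contributes
\begin{equation}
\delta m_{\alpha\beta}=\frac{y_\alpha^2-y_\beta^2}{16\pi^2}
\int_0^\infty\frac{dk^2}{k^2}\,{\cal A}^-_{\alpha\beta}(k^2).
\label{sum}
\end{equation}
This is the sum rule. It is dominated by $k\sim\Lambda$, so it does not appear
in the mixing of on-shell operators.

For the one-loop vertices considered below, no other two-loop graph gives a mass
proportional to $y_\alpha^2-y_\beta^2$ and the same new couplings. The two
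Yukawa vertices, joined by $e_R$, have one $\bar L$ and one $H^\dagger$ left to
contract. If $\bar L$ contracts within the pair, the result is flavor blind. If
only $H^\dagger$ does, we get an external lepton self-energy, which multiplies
the symmetric one-loop mass. The remaining case is Eq.~(\ref{exch}).

\begin{itemize}\item{\bf Magnetic moment -- one loop}\end{itemize}

There are four irreducible one-loop $LLHH$ diagrams built from scalars and
fermions~\cite{Bonnet}. Listing the external legs and numbered internal lines in
cyclic order, they are
\begin{equation}
\begin{array}{lll}
\text{T3:}&L,1,HH',3,L',4&\text{(fermion 4)},\\
\text{T1-i:}&L,1,H,2,H',3,L',4&\text{(fermion 4)},\\
\text{T1-iii:}&L,1,H,2,H',3,L',4&\text{(fermions 1,2,3)},\\
\text{T1-ii:}&L,1,H,2,L',3,H',4&\text{(fermions 1,2)}.
\end{array}
\nonumber
\end{equation}
We call T1-i and T1-iii chains. Each fermion propagator supplies its mass term
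(M) or its momentum term (k), and chirality requires an even number of the
latter. Up to reflection this leaves the seven cases of Table~\ref{kernels}.

Let $x_i=M_i^2$, $s=l^2$ for loop momentum $l$, and
$\rho(s)=\prod_i(s+x_i)^{-1}$. At zero external momentum the integrand is
$N\rho={\cal F}(s){\cal S}(s)$. Here $N=1$ or $s$, and ${\cal F}$ and ${\cal S}$
are the fermion and scalar factors. Let $aP+bP'$ be the isospin factor, with
$L=L_\alpha$ and $L'=L_\beta$. All couplings and constant factors go into a
matrix $f$, normalized so that the one-loop mass is
$(f_{\alpha\beta}+f_{\beta\alpha})(a+b)\int s\,ds\,N\rho$.

To find $a$ and $b$, let line 4 have isospin $j$. If line 2 has a different
isospin, the pairs $LH$ and $L'H'$ are triplets, and the Fierz identity gives
$2P'-P$. Otherwise each pair acts on the multiplet as a projector onto isospin
$j+r/2$, with $r=\pm1$. This projector is proportional to
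$c_r+r\,{\bf T}\!\cdot\!\boldsymbol\tau$, where $c_+=j+1$ and $c_-=j$. The trace
around the loop is proportional to
\begin{equation}
\zeta\,c_rc_{r'}P+\tfrac13rr'j(j+1)(2P'-P).
\end{equation}
Here $\zeta=1$ for T1-ii, and $\zeta=-1$ for chains, whose second pair is
traversed in the opposite order. Up to normalization, $(a,b)$ is therefore
\begin{eqnarray}
\text{chains:}&&(-1,2),\ (1,1),\ (4j+3,-2j),\nonumber\\
&&(4j+1,-2j-2);\nonumber\\
\text{T1-ii:}&&(-1,2),\ (2,-1),\ (2j+3,2j),\nonumber\\
&&(2j-1,2j+2).
\label{ab}
\end{eqnarray}
The last entry of each list requires $j\ge\frac12$. For T3, $a=b$.

With neutral external legs, the components of line 4 all enter with the same
sign. Their weights are products of factors $c_r\pm T_3\ge0$ or, by the
Wigner--Eckart theorem, squared Clebsch--Gordan coefficients. The latter case
includes T3. The weights sum to $a+b$, so a diagram with $a+b=0$ gives no
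moment, and we may set $a+b=1$. The weighted mean $\bar Q$ of the electric
charge in the loop then obeys $|\bar Q|\le Q$, where $Q$ is the largest absolute
charge present. Equation~(\ref{ab}) implies
\begin{eqnarray}
\text{chains:}&&|a|\ge\tfrac12,\quad|2b-a|\ge\tfrac12;\nonumber\\
\text{T1-ii:}&&\max(|a|,|b|)\ge\tfrac12,\quad a\ne b.
\label{abineq}
\end{eqnarray}

Now apply a constant electromagnetic field. The neutrinos are neutral, so the
gauge-dependent phases of the fermion and scalar propagators cancel. The rest of
the scalar propagator has no term linear in $F$, since
$F_{\mu\nu}l^\mu l^\nu=0$. To the same order, the chirality-flipping propagator
of fermions of charge $q$ and mass matrix ${\cal M}$ is
${\cal M}^\dagger(s+{\cal MM}^\dagger\pm\frac12eq\,\sigma\!\cdot\!F)^{-1}$. At
each order in $v$, the field thus replaces ${\cal F}$ by
${\cal F}\pm\frac12eq\,\sigma\!\cdot\!F\,{\cal F}'$. With
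$f^-=\frac12(f-f^T)$ we obtain
\begin{equation}
|\mu_{\alpha\beta}|=e\,|\bar Qf^-_{\alpha\beta}D|,\qquad
D=-\int_0^\infty\! s\,ds\,{\cal F}'{\cal S}.
\label{mu}
\end{equation}
This includes both the hypercharge and the $SU(2)_L$ dipoles.

\begin{itemize}\item{\bf 5D mass term -- two loops}\end{itemize}

Let $\Gamma[X]$ be the loop integral $\int d^4l/\pi^2$ with momentum $p=l+k$ on
the set of lines $X$ and $l$ on the others. The momentum $k$ can enter at either
lepton and leave at either Higgs. Picking out the isospin structure that pairs
those two legs, we find
\begin{equation}
\frac{{\cal A}^-}{f^-}=a\,(\Gamma[1]-\Gamma[3])+b\times
\begin{cases}\Gamma[1]-\Gamma[3]&\text{T3},\\
\Gamma[12]-\Gamma[23]&\text{chains},\\
\Gamma[4]-\Gamma[2]&\text{T1-ii}.\end{cases}
\label{paths}
\end{equation}
In Eq.~(\ref{sum}) this is integrated with $d^4k/(\pi^2k^4)$. We symmetrize the
integrand in $p$ and $l$, which preserves any cutoff on $|k|$. The differences
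in Eq.~(\ref{paths}) then vanish to second order at $p=l$, so the cutoff can be
removed.

Denote the larger of $p^2,l^2$ by $t$ and the smaller by $s$, and put
$\Delta=t-s$. The four-dimensional angular averages are
\begin{equation}
\Big\langle\frac{1}{(p-l)^4}\Big\rangle=\frac1{t\Delta},\qquad
\Big\langle\frac{p\cdot l}{(p-l)^4}\Big\rangle=\frac s{t\Delta}.
\end{equation}
The mass is therefore
\begin{eqnarray}
\delta m_{\alpha\beta}&=&\frac{y_\alpha^2-y_\beta^2}{16\pi^2}\,
f^-_{\alpha\beta}\,S,\nonumber\\
S&=&\int_{0<s<t}\!ds\,dt\;s\,\rho(s)\rho(t)\,K(s,t).
\label{S}
\end{eqnarray}
With $s_i=s+x_i$ and $t_i=t+x_i$, the kernel $K$ is the right side of
Eq.~(\ref{paths}) with each $\Gamma[X]$ replaced by
\begin{equation}
\frac1\Delta\Big[n\prod_{i\in X}s_i\prod_{i\notin X}t_i
+n'\prod_{i\in X}t_i\prod_{i\notin X}s_i\Big].
\end{equation}
If there are no momentum numerators, $(n,n')=(1,1)$. If there are two, then
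$(n,n')=(s,t)$, $(s,s)$ or $(t,s)$ according as zero, one or both lie in $X$.

Write $x_{ij}=x_i-x_j$ and use $s_it_j-s_jt_i=x_{ij}\Delta$. The kernels reduce
to those of Table~\ref{kernels}, where
\begin{eqnarray}
K_c&=&x_{13}\Delta\,[a(s+t+x_2+x_4)+b\,x_{24}],\label{Kc}\\
K_a&=&\Delta\,[a\,x_{13}(s+t+x_2+x_4)\nonumber\\
&&\quad+\,b\,x_{42}(s+t+x_1+x_3)].
\end{eqnarray}
All of these integrals converge.

\begin{table*}
\begin{tabular}{l|l|c|c}
\hline\hline
Diagram&$K(s,t)$&$S$&$D$\\ \hline
T3&$x_{13}\Delta$&$x_{13}/12$&$1/6$\\
T1-i&$K_c$&$a\,x_{13}/18$&$1/12$\\
T1-iii, MMM&$K_c$&$a\,x_{13}/18$&$1/4$\\
T1-iii, kMk&$sK_c$&$a\,x_{13}/18$&$1/12$\\
T1-iii, kkM&$sK_c+s_1s_2t_3(b\,t_4-a\,s_4)$&$(2b-a)/4$&$1/12$\\
T1-ii, MM&$K_a$&$(a\,x_{13}+b\,x_{42})/18$&$1/6$\\
T1-ii, kk&$sK_a+s_1s_2(b\,s_3t_4-a\,t_3s_4)$&$(b-a)/4$&$0$\\
\hline\hline
\end{tabular}
\caption{Kernels of Eq.~(\ref{S}), exact for all masses. The last two columns
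give the leading term of $S$ near $x_i=\Lambda^2$ and the value of $D$ at that
point, in units $\Lambda=1$.}
\label{kernels}
\end{table*}

The couplings cancel between Eqs.~(\ref{mu}) and (\ref{S}). With
$\xi=S/(\Lambda^2D)$,
\begin{equation}
|\delta m_{\alpha\beta}|=\frac{|y_\alpha^2-y_\beta^2|}{16\pi^2}\,
\frac{|\xi|\Lambda^2}{e|\bar Q|}\,|\mu_{\alpha\beta}|.
\label{master}
\end{equation}
Inserting $y_\tau^2=1.04\times10^{-4}$ and $\mu_B=e/2m_e$ gives
\begin{equation}
|\mu_{\alpha\beta}|\le1.55\times10^{-12}\mu_B\,\frac{Q}{|\xi|}\,{\cal N}.
\label{bound}
\end{equation}
It remains to bound $\xi$ from below.

\begin{itemize}\item{\bf Heavy loop -- single scale}\end{itemize}

At $x_i=\Lambda^2$ the integrals are elementary and give the last two columns of
Table~\ref{kernels}. For example, the T3 coefficient is
$\int s\,ds/[2(1+s)^4]=1/12$. For T1-i the $t$ integral gives $2/[3(1+s)]$,
leaving $\frac23\int s\,ds/(1+s)^5=1/18$.

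In five cases $S$ vanishes at exact degeneracy. No symmetry that commutes with
the gauge group can enforce this when $\mu\ne0$. For T1-ii the degeneracy would
relate a fermion to a scalar. For T3 and the chains it would relate lines 1 and
3, which have hypercharges $Y\mp\frac12$ if line 4 has $Y$. These lines can be
conjugate representations only if $Y=0$ and their isospins agree. The weights
are then even in $T_3$, so $\bar Q=0$.

The masses are thus independent parameters, and we apply the standard
sensitivity criterion~\cite{BG}: besides $|\delta m|\le\bar m$, we require
$|\partial\delta m/\partial\ln M_i|\le\bar m$. Flavor partners are varied
together, so the flavor symmetry is not counted as tuning.

By Table~\ref{kernels} and Eq.~(\ref{abineq}), in each of the five cases some
$|\partial S/\partial\ln M_i|/(\Lambda^2D)$ is at least $1$, $\frac23$,
$\frac29$, $\frac23$ and $\frac13$, in the order listed. For kkM,
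$|\xi|\ge\frac32$. For kk, $S\ne0$ while $D=0$. For every diagram and all
representations we therefore have
\begin{equation}
\max\Big\{|\delta m|,\Big|\frac{\partial\delta m}{\partial\ln M_i}\Big|\Big\}
\ge\frac29\,\frac{|y_\alpha^2-y_\beta^2|}{16\pi^2}\,
\frac{\Lambda^2|\mu_{\alpha\beta}|}{eQ},
\end{equation}
which is bound (a) in Table~\ref{summary}. Since $S$ is analytic in the masses
and not identically zero, it can vanish only on a set of measure zero.

\begin{itemize}\item{\bf Heavy loop -- unequal masses}\end{itemize}

Four of the kernels are proportional to $x_{13}$. These give bounds for
hierarchical spectra that use only $|\delta m|\le\bar m$. Let $\bar x$ be the
mean of the $x_i$ in the loop, and let $\eta=|x_{13}|/\bar x$.

If the loop has $n_F$ fermion lines, then in these four cases
\begin{equation}
0<D\le n_F\!\int\!\frac{s\,ds\,N\rho}{s+\Lambda^2}
\le\frac{n_F\bar x}{\Lambda^2}\int\!\frac{s\,ds\,N\rho}{s+\bar x}.
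\label{Dbound}
\end{equation}
The upper limits follow from $-{\cal F}'/{\cal F}\le n_F/(s+\Lambda^2)$.
Positivity is evident for $N=1$. For kMk it follows from
$D=\int ds\,{\cal F}(s{\cal S})'$ with ${\cal S}=1/s_4$.

For T3 the inequality of arithmetic and geometric means gives
$\rho(t)\ge(t+\bar x)^{-3}$. Hence
$\int_s^\infty\Delta\,\rho(t)\,dt\ge1/[2(s+\bar x)]$, and Eq.~(\ref{Dbound})
yields
\begin{equation}
|\xi|\ge\eta/2\qquad(\text{T3}).
\end{equation}

For chains, suppose $|b\,x_{24}|\le|a|(x_2+x_4)$. By Eq.~(\ref{ab}) this always
holds unless $(a,b)=(-1,2)$, in which case it requires
$\frac13\le x_2/x_4\le3$. The bracket in Eq.~(\ref{Kc}) then has a fixed sign
and magnitude at least $|a|\Delta$. Since
$\int_s^\infty\Delta^2\rho(t)\,dt\ge1/[3(s+\bar x)]$ and $|a|\ge\frac12$,
\begin{equation}
|\xi|\ge\eta/(6n_F)\qquad(\text{T1-i, MMM, kMk}).
\end{equation}
These results are bounds (b) and (c).

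\begin{itemize}\item{\bf SM fermion in the loop}\end{itemize}

The Zee model~\cite{Zee}, in its flavor-symmetric forms~\cite{BM,BJL}, has the
T1-ii kk topology. So does its analogue with a singlet and a doublet leptoquark.
Lines 1 and 2 are a down-type quark or the charged lepton of the third flavor,
with mass $m_f$. Line 3 is a doublet scalar and line 4 a singlet, so
$(a,b)=(1,0)$.

Setting $x_1=x_2=0$ gives $K=-st\,(x_3t_4+s\,s_4)$. Integrating the first term
of $S$ over $t$ and the second over $s$, we find
\begin{eqnarray}
S&=&-\int_0^\infty\frac{ds\;\psi(s/x_3)}{(s+x_3)(s+x_4)},\nonumber\\
\psi(z)&=&1+\ln\Big(1+\frac1z\Big)-\frac{\ln(1+z)}{z}.
\end{eqnarray}
The function $\psi$ has its minimum where $\ln(1+z)=2z/(1+z)$, at
$z\simeq3.92$, and there $\psi>0.82$. Thus $|S|\ge0.82/\max(x_3,x_4)$.

In $D$ the fermion mass must be kept, ${\cal F}=1/(s+m_f^2)$. Replacing the
heavier scalar propagator by its value at $s=0$ gives
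$D\le[\ln(\Lambda^2/m_f^2)-1]/(x_3x_4)$, up to relative corrections of order
$m_f^2/\Lambda^2$. Therefore
\begin{equation}
|\xi|\ge\frac{0.82}{\ln(\Lambda^2/m_f^2)-1}
\end{equation}
for all scalar masses. This is bound (d), and no choice of spectrum removes it.
At $\Lambda=1$ TeV its coefficient is $2.2\times10^{-11}$ for a $\tau$ loop and
$6\times10^{-12}$ for a $b$ loop.

\begin{itemize}\item{\bf Symmetries and exceptions}\end{itemize}

Can some further symmetry remove Eq.~(\ref{sum})? Turn off $g'$ and $y_\alpha$,
and let $G$ be the compact group of unbroken internal symmetries. Assume that it
commutes with color and weak isospin, and acts on SM fields by flavor rotations
and phases.

If $G$ commutes with hypercharge $Y$, the gauge fields are invariant, and a
nonzero dipole coefficient is an invariant tensor. Its symmetrized product with
$y_\alpha^2$ then transforms exactly like the mass, which $G$ cannot forbid.

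Otherwise, let $\bar Y$ be the average of $hYh^{-1}$ over $h\in G$. The
generator $X=Y-\bar Y$ is nonzero, commutes with $Y$, and annihilates every SM
field. It remains conserved when $g'$ and $y_\alpha$ are restored. Protection by
such a symmetry therefore implies a new conserved charge, whose lightest carrier
is stable.

This possibility is a real exception. A symmetry exchanging lines 1 and 3,
broken only by hypercharge, could hold $\eta$ near $g'^2/16\pi^2$.
Equation~(\ref{master}) then returns to the scaling of Eq.~(\ref{old}).

A second exception is a moment inherited from heavy singlet fermions through
mixing, as in Ref.~\cite{portal}. Each lepton then meets its Higgs at a
tree-level vertex, and ${\cal A}^-$ vanishes at one loop. Other reducible
diagrams, other loops with light particles, new vector bosons and multi-loop
moments are not covered by our inequalities. We thus do not replace
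Eq.~(\ref{old}) for every conceivable theory.

\begin{table}[htbp]
\centering
\begin{tabular}{l|l}
\hline\hline
Source of $\mu_{\alpha\beta}$&Limit on $|\mu_{\alpha\beta}|/(\mu_B{\cal N})$\\
\hline
Ref.~\cite{Bell}, general&$4\times10^{-9}$\\
Ref.~\cite{Bell}, $SU(2)_L$ dipole, 5D&$1\times10^{-9}$\\
\hline
a) all diagrams, one scale&$7\times10^{-12}\,Q$\\
b) T3, any masses&$3.1\times10^{-12}\,Q/\eta$\\
c) T1-i, MMM, kMk&$9.3\times10^{-12}\,n_FQ/\eta$\\
d) Zee, leptoquark&$1.9\times10^{-12}\,Q\,(\ln\frac{\Lambda^2}{m_f^2}-1)$\\
\hline\hline
\end{tabular}
\caption{Naturalness bounds, with ${\cal N}$ defined in Eq.~(\ref{old}).
$R_{\tau e}\simeq R_{\tau\mu}\simeq1$ and $R_{\mu e}\simeq283$. Bound (a) uses
the sensitivity criterion. Bound (c) is subject to the condition on $x_2/x_4$
stated in the text.}
\label{summary}
\end{table}

For $Q=1$ and $\Lambda\ge1$ TeV, bound (a) is also stronger than the one-loop
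limit on the $SU(2)_L$ dipole~\cite{DGS,Bell}. Experiments measure
$2\mu_{\alpha\beta}$ times mixing factors~\cite{DGS}, so we take
$3\times10^{-12}\mu_B$ as the laboratory reach. For single-scale theories with
$Q=1$ and $\bar m=0.05$ eV, the consequences are as follows.

{\flushleft
I) $\Lambda\simeq1$ TeV
\begin{itemize}
\item $|\mu_{\tau e}|,|\mu_{\tau\mu}|\le3.5\times10^{-13}\mu_B$, an order of
magnitude below the laboratory reach. Equation~(\ref{old}) puts them out of
reach only above 8 TeV.
\item $|\mu_{\mu e}|\le1\times10^{-10}\mu_B$, so this entry can be observable.
\end{itemize}
II) $\Lambda\gtrsim6$ TeV
\begin{itemize}
\item All three moments are below the laboratory reach. Equation~(\ref{old})
gives this only above 140 TeV.
\end{itemize}
}

Within this class of theories, a natural moment near present limits must be
$\mu_{\mu e}$ if $\Lambda\gtrsim1$ TeV, and it requires new charged particles
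below about 6 TeV.

\end{document}
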